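\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\exR}{R_{\pm\infty}}
\newcommand{\taulex}{\tau_{lex}}
\newcommand{\taualex}{\tau_{Alex}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[One-dimensional definable topologies via germs]{A short proof of the structure theorems for one-dimensional o-minimal definable topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
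And\'ujar Guerrero and Thomas classified the one-dimensional topological spaces definable in an o-minimal structure by means of three theorems: a decomposition into euclidean, half-open and discrete intervals; an embedding theorem for regular Hausdorff spaces; and, over a field, a criterion for affineness. We give short proofs of all three from textbook o-minimality. The proofs follow the at most two limits of the one-sided germs at each point. In the last two theorems the required embedding is given by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\RR=(R,<,\ldots)$ be an o-minimal structure. A topology $\tau$ on a definable set $X\subseteq R^m$ is called \emph{definable} if some definable family of sets is a basis for it. Besides the euclidean and discrete topologies, the examples in dimension one include analogues of the Sorgenfrey Line, the Split Interval and the Alexandrov Double Circle. And\'ujar Guerrero and Thomas~\cite{AGT} showed that, under the usual separation axioms, these examples account for essentially everything. We give a simpler proof of their three main theorems, in the generality in which they are stated in~\cite{AGT}.

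The first theorem concerns $T_1$ and Hausdorff spaces. We call an interval \emph{standard} if it carries the euclidean topology $\tau_e$, the right half-open interval topology $\tau_r$, the left half-open interval topology $\tau_l$ or the discrete topology $\tau_s$.

\begin{introtheorem}\label{thm:A}
Let $(X,\tau)$ be a definable topological space.
\begin{enumerate}[I.]
\item If $X$ is infinite and $\tau$ is $T_1$, then some standard interval embeds definably into $(X,\tau)$.
\item If $\dim X\leq 1$ and $\tau$ is Hausdorff, then $X$ can be partitioned into finitely many definable subspaces, each a point or definably homeomorphic to a standard interval.
\end{enumerate}
\end{introtheorem}

For regular spaces one can also say how the pieces fit together. The lexicographic order topology $\taulex$ and the Alexandrov topology $\taualex$ are recalled in Section~\ref{sec:def}.

\begin{introtheorem}\label{thm:B}
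Let $\tau$ be a regular Hausdorff definable topology on $X\subseteq R$. There are $n>0$ and disjoint definable open sets $Y,Z\subseteq X$, with $Y\cup Z$ cofinite in $X$, such that $(Y,\tau)$ embeds definably into $(R\times\{0,\ldots,n\},\taulex)$ and $(Z,\tau)$ embeds definably into $(R\times\{0,\ldots,n\},\taualex)$.
\end{introtheorem}

A space is \emph{affine} if it is definably homeomorphic to a definable set with the euclidean topology. Walsberg~\cite{Wal} characterized the affine definable metric spaces. In dimension one, Peterzil and Rosel~\cite{PR} obtained criteria closely related to the next theorem, independently of~\cite{AGT}. Fujita and Kawakami~\cite{FK} later gave a version for certain locally o-minimal structures.

\begin{introtheorem}\label{thm:C}
Suppose that $\RR$ expands an ordered field. A Hausdorff definable topological space $(X,\tau)$ with $\dim X\leq 1$ is affine if and only if no interval with the topology $\tau_r$ or $\tau_s$ embeds definably into it.
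\end{introtheorem}

Both~\cite{AGT} and~\cite{PR} attach to a point $y$ the set of places at which its neighbourhoods accumulate. We read this relation in the opposite direction, and attach to a point $x$ the set $\Lim(x)$ of limits of the two one-sided germs at $x$. In a Hausdorff space this set has at most two elements. Theorem~\ref{thm:A}.II follows by counting the elements of $\Lim(x)$ on each side of $x$. In Theorem~\ref{thm:B}, the map $x\mapsto\min\Lim(x)$ is the first coordinate of both embeddings. This replaces the partition into sheets and the six-case construction of~\cite[Lemmas 6.6 and 6.9]{AGT}. For Theorem~\ref{thm:C} we write down an embedding into $R^3$, so that the compactification and the theorem on definable quotients used in~\cite{AGT} are not needed.

Section~\ref{sec:def} fixes terminology and lists the facts we quote. Section~\ref{sec:prelim} shows that a topology is determined by its convergent germs. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C} respectively. Several of our lemmas have counterparts in~\cite{AGT} and~\cite{PR}, and Section~\ref{sec:note} identifies them. No result of either paper is assumed.

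\section{Definitions}\label{sec:def}

As in~\cite{AGT}, the order on $R$ is dense without endpoints, definitions may use parameters, and $0<1<2<\cdots$ also name fixed elements of $R$. Put $\exR=R\cup\{\pm\infty\}$. Intervals are non-empty and open, with endpoints in $\exR$. ``Almost all'' means all but finitely many. The words \emph{continuous}, \emph{boundary} and \emph{interior} ($\inte$) always refer to the euclidean topology. A \emph{basic} set is a member of a fixed definable basis for $\tau$.

We use the following facts from~\cite[Chapters 3 and 4]{vdD}.
\begin{itemize}
\item \emph{Monotonicity.} The domain of a definable function of one variable splits into finitely many points and intervals, and on each of these intervals the function is continuous and either constant or strictly monotone. In the latter case it maps subintervals onto intervals.
\item \emph{Uniform finiteness.} The sets in a definable family of finite sets have bounded size.
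\item \emph{Cell decomposition.} An infinite definable set contains a definable injective image of an interval. A definable set of dimension at most one is a finite disjoint union of points and such images.
\item \emph{Frontier inequality.} If $G\subseteq R^2$ is definable and has finite fibres over one coordinate, then $\dim G\leq 1$ and $\cl_e(G)\setminus G$ is finite.
\end{itemize}

If $g$ is a definable injection from a set $D$ into a definable topological space, then the preimages of basic sets generate a definable topology on $D$, the \emph{pull-back} by $g$. It makes $g$ an embedding, and so inherits the separation axioms of the target.

The topologies $\tau_r$ and $\tau_l$ are generated by the sets $[x,y)$ and $(x,y]$ respectively. For $n>0$, both $\taulex$ and $\taualex$ are Hausdorff definable topologies on $R\times\{0,\ldots,n\}$. In each of them a point $(t,i)$ has a neighbourhood basis of sets
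\begin{equation}\label{eq:nbhd}
\{(t,i)\}\cup(J\times\{0,\ldots,n\}),
\end{equation}
where $J$ is as follows, with $s<t<u$ varying:
\[
\begin{array}{c|ccc}
 & i=0 & 0<i<n & i=n\\ \hline
\taulex & (s,t) & \emptyset & (t,u)\\
\taualex & (s,t)\cup(t,u) & \emptyset & \emptyset
\end{array}
\]

\begin{definition}
The \emph{germs at} $a\in\exR$ are $a^+$ (if $a<+\infty$), which is \emph{represented} by the intervals $(a,b)$, and $a^-$ (if $a>-\infty$), which is represented by the intervals $(b,a)$. A set $A\subseteq R$ \emph{contains} a germ $p$, or $p$ is a \emph{germ of} $A$, if $A$ includes a representative of $p$.

Let $\tau$ be a definable topology on $X\subseteq R$. A germ $p$ \emph{converges} to $y\in X$, written $p\to y$, if every $\tau$-neighbourhood of $y$ contains $p$. We set
\[
\Lim(a)=\{y\in X : \text{some germ at $a$ converges to $y$}\}.
\]
\end{definition}

By o-minimality, each germ is contained either in a given definable set or in its complement. The relations $x^-\to y$ and $x^+\to y$ are definable. For a germ and a point of a subspace, convergence in the subspace and in $X$ agree. In a Hausdorff space a germ has at most one limit.

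Let $f:D\to R$ be definable and finite-to-one, with $D\subseteq R$, and let $p$ be a germ of $D$. By monotonicity, $f$ maps the small representatives of $p$ onto representatives of a single germ, which we call $f(p)$. A set $A$ contains $f(p)$ exactly when $f^{-1}(A)$ contains $p$. If $f$ is continuous and strictly monotone on an interval around $x$, then it maps the two germs at $x$ onto the two germs at $f(x)$.

\section{Preliminary results}\label{sec:prelim}

In this section $\tau$ is a $T_1$ definable topology on a set $X\subseteq R$. Part (c) of the next lemma is how we shall recognize every homeomorphism in the paper.

\begin{lemma}\label{lem:germs}
Let $y\in X$.
\begin{enumerate}[(a)]
\item Only finitely many germs converge to $y$.
\item A definable set $N$ with $y\in N\subseteq X$ is a $\tau$-neighbourhood of $y$ if and only if it contains every germ converging to $y$.
\item If the same germs converge to the same points in $\tau$ and in another $T_1$ definable topology $\sigma$ on $X$, then $\sigma=\tau$.
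\end{enumerate}
\end{lemma}

\begin{proof}
(a) By uniform finiteness there is $k$ such that every basic set has at most $k$ boundary points. Suppose that $y\in\Lim(a_i)$ for distinct $a_0,\ldots,a_k\in R\setminus\{y\}$. Since $\tau$ is $T_1$, some basic neighbourhood of $y$ omits all the $a_i$. It contains a germ at each $a_i$, so it has $k+1$ boundary points, a contradiction.

(b) One direction is the definition of convergence. For the other, suppose that $N$ is not a neighbourhood of $y$. As $U$ ranges over the basic neighbourhoods of $y$, the sets $B_U=U\setminus N$ form a downward directed definable family of non-empty sets. Let $a=\sup_U\inf B_U\in\exR$. It suffices to show that some germ at $a$ is contained in every $B_U$, since such a germ converges to $y$ and is not contained in $N$.

Suppose not. Then each germ at $a$ lies in the complement of some $B_U$. So does $a$ itself, because $\tau$ is $T_1$ and $y\in N$. By directedness, a single $B_U$ is disjoint from a convex euclidean neighbourhood $W$ of $a$ in $\exR$. Choose $V$ with $\inf B_V\in W$, and then $U'$ with $B_{U'}\subseteq B_U\cap B_V$. The non-empty set $B_{U'}$ lies entirely above $W$. Hence $\inf B_{U'}>a$, contrary to the choice of $a$.

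(c) By (b), the basic sets of either topology are open in the other.
\end{proof}

\begin{lemma}\label{lem:standard}
Let $C\subseteq X$ be definable. Suppose that, for each $y\in C$, every germ of $C$ converging to $y$ is a germ at $y$. Then $(C,\tau)$ has a finite partition into points and standard intervals.
\end{lemma}

\begin{proof}
Partition $C$ into finitely many points and intervals so that, on each interval, the truth values of $y^-\to y$ and of $y^+\to y$ are constant. On such an interval, convergence in $\tau$ is the same as in $\tau_e$ (both hold), $\tau_l$ (only the first holds), $\tau_r$ (only the second holds) or $\tau_s$ (neither holds). Apply Lemma~\ref{lem:germs}(c).
\end{proof}

\section{$T_1$ and Hausdorff spaces. Partition into standard intervals}\label{sec:A}

We obtain both parts of Theorem~\ref{thm:A} by finding sets to which Lemma~\ref{lem:standard} applies.

\begin{proof}[Proof of Theorem~\ref{thm:A}.I]
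Passing to a subspace and pulling back, we may assume that $X$ is an interval. The set
\[
G=\{(x,y)\in X^2 : y\in\Lim(x),\ y\neq x\}
\]
misses the diagonal, and by Lemma~\ref{lem:germs}(a) it has finite fibres over the second coordinate. By the frontier inequality, there is $t\in X$ with $(t,t)\notin\cl_e(G)$. Hence there is $C=[c,d]\subseteq X$, with $c<d$, such that $C^2\cap G=\emptyset$. Every germ of $C$ is a germ at a point of $C$, so Lemma~\ref{lem:standard} applies. As $C$ is infinite, one of the resulting pieces is an interval.
\end{proof}

\subsection{Hausdorff spaces}
From now on $\tau$ is a Hausdorff definable topology on $X\subseteq R$, so that $|\Lim(a)|\leq 2$ for all $a\in\exR$. Theorem~\ref{thm:A}.II follows from the next result, applied to the pull-back of the topology on each one-dimensional cell.

\begin{theorem}\label{thm:T2}
The space $(X,\tau)$ has a finite partition into points and standard intervals.
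\end{theorem}

For $x\in X$, let $\lambda(x)$ and $\rho(x)$ be the limits of $x^-$ and $x^+$, when they exist. These are definable partial functions, and they are finite-to-one by Lemma~\ref{lem:germs}(a). We need two lemmas, which also prepare for the regular case.

\begin{lemma}\label{lem:transport}
Let $D\subseteq X$, and let $f:D\to X$ be a finite-to-one definable map with $f(x)\in\Lim(x)\cup\{x\}$ for all $x\in D$. Let $p$ be a germ of $D$ and $y\in X$. If $f(p)\to y$, then $p\to y$. If $\tau$ is regular, the converse holds as well.
\end{lemma}

\begin{proof}
The hypothesis gives $f(J)\subseteq\cl_\tau J$ for every interval $J\subseteq D$.

If $p\not\to y$, then some basic neighbourhood $U$ of $y$ is disjoint from a representative $J\subseteq D$ of $p$. Being open, $U$ is disjoint from $\cl_\tau J\supseteq f(J)$. So $f(p)\not\to y$.

Suppose now that $\tau$ is regular and $p\to y$. Any neighbourhood $U$ of $y$ includes a closed neighbourhood of $y$, which in turn includes a representative $J\subseteq D$ of $p$. Thus $f(J)\subseteq\cl_\tau J\subseteq U$, and so $f(p)\to y$.
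\end{proof}

\begin{lemma}\label{lem:generic}
For almost all $x\in X$, every $y\in\Lim(x)$ satisfies $\Lim(y)\subseteq\Lim(x)$, with equality if $\tau$ is regular.
\end{lemma}

\begin{proof}
Write $y=f(x)$, where $f$ is $\lambda$ or $\rho$. After excluding finitely many $x$, we may assume that $f$ is defined, continuous and strictly monotone on an interval around $x$. The germs at $y$ are then $f(x^-)$ and $f(x^+)$. Apply Lemma~\ref{lem:transport} to $p=x^-$ and $p=x^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T2}]
Give each $x\in X$ the colour
\[
\bigl(\,|\Lim(x)\cap(-\infty,x)|,\ |\Lim(x)\cap(x,+\infty)|\,\bigr).
\]
There are finitely many colours, so it suffices to partition each colour class $C_0$, which is a definable set. Let $F$ be the finite set consisting of $\pm\infty$, the boundary points of $C_0$, and the exceptions to Lemma~\ref{lem:generic}. The set $C=C_0\setminus\bigcup_{a\in F}\Lim(a)$ is cofinite in $C_0$. We check that Lemma~\ref{lem:standard} applies to it.

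Suppose that a germ of $C$ at $x$ converges to $y\in C$. Then $x\notin F$, so $x\in C_0$ and $\Lim(y)\subseteq\Lim(x)$. If $y>x$, then
\[
\Lim(y)\cap(y,+\infty)\subsetneq\Lim(x)\cap(x,+\infty),
\]
since $y$ belongs only to the right-hand side. This is impossible, as $x$ and $y$ have the same colour. The case $y<x$ is symmetric. Hence $y=x$.
\end{proof}

\section{Hausdorff regular spaces. Embeddings into $\taulex$ and $\taualex$}\label{sec:B}

In this section we prove Theorem~\ref{thm:B}, so we assume that $\tau$ is also regular. Define $\pi:X\to X$ by
\[
\pi(x)=\begin{cases}\min\Lim(x) & \text{if }\Lim(x)\neq\emptyset,\\ x&\text{otherwise.}\end{cases}
\]
This map is definable, and it is finite-to-one because $\lambda$ and $\rho$ are. Away from a finite set, it describes the topology completely.

\begin{proposition}\label{prop:pi}
There is a cofinite set $X'\subseteq X$ such that, for every germ $p$ of $X$ and every $y\in X'$, writing $t=\pi(y)$,
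\begin{equation}\label{eq:pi}
p\to y\iff \bigl(\pi(p)=t^-\text{ and }y=\lambda(t)\bigr)\text{ or }\bigl(\pi(p)=t^+\text{ and }y=\rho(t)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transport}, $p\to y$ is equivalent to $\pi(p)\to y$. So we need only arrange that, whenever $p\to y\in X'$, the germ $\pi(p)$ is a germ at $\pi(y)$.

Let $F$ be the finite set consisting of $\pm\infty$, the boundary points of $X$, the discontinuities of $\pi$, and the exceptions to Lemma~\ref{lem:generic}. Put $X'=X\setminus\bigcup_{a\in F}\Lim(a)$. If a germ $p$ at $x$ converges to $y\in X'$, then $x\in X\setminus F$. Hence $\Lim(y)=\Lim(x)\neq\emptyset$, and so $\pi(y)=\pi(x)$. Since $\pi$ is continuous at $x$, the germ $\pi(p)$ is at this point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By uniform finiteness, choose $n\geq2$ such that every fibre of $\pi$ has fewer than $n$ points. For $y\in X$ and $t=\pi(y)$, let $\nu(y)$ be given by the first clause that applies:
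\[
\nu(y)=\begin{cases}
0&\text{if }y=\lambda(t),\\
n&\text{if }y=\rho(t),\\
i&\text{if $y$ is the $i$-th smallest point of $\pi^{-1}(t)$, where $1\leq i<n$.}
\end{cases}
\]
Then $h=(\pi,\nu):X\to R\times\{0,\ldots,n\}$ is a definable injection. Let $T$ be the set of points at which $\lambda$ and $\rho$ are both defined and agree, and put
\[
Y=X'\cap\pi^{-1}(\inte(R\setminus T)),\qquad Z=X'\cap\pi^{-1}(\inte T).
\]
These sets are definable and disjoint. Their union is cofinite in $X$, because $T$ has finite boundary and $\pi$ is finite-to-one.

If $p\to y\in Z$, then by~\eqref{eq:pi} $\pi(p)$ is a germ at $\pi(y)\in\inte T$. So $\pi^{-1}(\inte T)$ contains $p$, as does the cofinite set $X'$. By Lemma~\ref{lem:germs}(b), $Z$ is open. The same argument shows that $Y$ is open.

By the definitions of $\nu$ and $T$, the equivalence~\eqref{eq:pi} reads
\begin{align*}
p\to y&\iff \bigl(\pi(p)=t^-,\ \nu(y)=0\bigr)\text{ or }\bigl(\pi(p)=t^+,\ \nu(y)=n\bigr)&&\text{for }y\in Y,\\
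p\to y&\iff \pi(p)\in\{t^-,t^+\}\text{ and }\nu(y)=0&&\text{for }y\in Z.
\end{align*}
On the other hand, the preimage under $h$ of the neighbourhood~\eqref{eq:nbhd} of $h(y)$ is $\{y\}\cup\pi^{-1}(J)$. This set contains $p$ exactly when $J$ contains $\pi(p)$. Reading $J$ from the table in Section~\ref{sec:def}, we see that the first line above is also the condition for convergence in the pull-back of $\taulex$ by $h|_Y$. Likewise, the second line is the condition for convergence in the pull-back of $\taualex$ by $h|_Z$. By Lemma~\ref{lem:germs}(c), these pull-backs are $\tau|_Y$ and $\tau|_Z$. Thus $h|_Y$ and $h|_Z$ are the required embeddings.
\end{proof}

\section{Affine topologies}\label{sec:C}

We now assume that $\RR$ expands an ordered field, and drop the assumption of regularity. Once Theorem~\ref{thm:T2} has been applied, the space to be embedded is a finite graph, possibly with some vertices missing. We place the vertices on a line in $R^3$ and join them by arcs.

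\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose first that $(X,\tau)$ is affine, and that an interval $(I,\mu)$ embeds definably into it. Then there is a definable embedding $g:(I,\mu)\to(R^m,\tau_e)$ for some $m$. By monotonicity, $g$ is continuous in the euclidean sense at some $x\in I$. So the preimage of every neighbourhood of $g(x)$ contains $x^-$, that is, $x^-\to x$ in $\mu$. This rules out $\mu=\tau_r$ and $\mu=\tau_s$.

Conversely, suppose that no interval with the topology $\tau_r$ or $\tau_s$ embeds definably into $(X,\tau)$. The map $x\mapsto-x$ shows that the same holds for $\tau_l$. In a field any two intervals are in definable bijection, so by cell decomposition we may assume that $X$ is a bounded subset of $R$. By Theorem~\ref{thm:T2}, $X$ is the disjoint union of a finite set $V$ and finitely many intervals $I_k=(a_k,b_k)$ on which $\tau$ is euclidean.

Add to $V$ the limits of the end germs $a_k^+$ and $b_k^-$, and cut the intervals at these points. Each new end germ converges to its cutting point. We may therefore assume that every end germ which converges does so to a point of $V$. Fix $c\in R\setminus X$. Let $u_k$ and $v_k$ be the limits of $a_k^+$ and $b_k^-$, using the value $c$ when there is no limit. Define $h:X\to R^3$ by $h(v)=(v,0,0)$ for $v\in V$, and
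\[
h(x)=\bigl((1-s)u_k+sv_k,\ s(1-s),\ s(1-s)x\bigr)\quad\text{for }x\in I_k,\text{ where }s=\frac{x-a_k}{b_k-a_k}.
\]
The second coordinate vanishes exactly on $V$, and off $V$ the point $x$ is the ratio of the third coordinate to the second. So $h$ is a definable injection, and its image omits $(c,0,0)$.

Let $\sigma$ be the pull-back of the euclidean topology by $h$. Both $\sigma$ and $\tau$ are Hausdorff, and every germ of $X$ is either an end germ or a germ at a point of some $I_k$. A germ at $x\in I_k$ converges to $x$ in both topologies, since $h$ is continuous on $I_k$. Along $a_k^+$, the map $h$ tends to $(u_k,0,0)$. Hence in both topologies $a_k^+$ converges to $u_k$ if $u_k\in V$, and has no limit if $u_k=c$. The same applies to $b_k^-$ and $v_k$. By Lemma~\ref{lem:germs}(c), $\sigma=\tau$, so $h$ is a definable homeomorphism of $(X,\tau)$ onto a euclidean subspace of $R^3$.
\end{proof}

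\section{A note on the earlier proofs}\label{sec:note}

The relation $y\in\Lim(x)$ is the relation $x\in E_y$ of~\cite{AGT}. For $x\neq y$ it says that $x$ is a \emph{shadow} of $y$ in the sense of~\cite{PR}.

Lemma~\ref{lem:germs}(a) is the one-dimensional case of~\cite[Lemma 4.5]{AGT}, which is proved there using a saturated elementary extension. The idea of counting boundary points is from~\cite[Lemma 3.16]{PR}. Our use of uniform finiteness avoids the gap in that argument pointed out in~\cite[Section 11]{AGT}.

Parts (b) and (c) of Lemma~\ref{lem:germs} condense~\cite[Lemma 4.7, Proposition 4.9 and Lemma 4.18]{AGT}. The four-way division in Lemma~\ref{lem:standard} appears in both~\cite{AGT} and~\cite{PR}, and Lemma~\ref{lem:transport} is a form of~\cite[Lemma 4.19]{AGT}. Inclusions like that of Lemma~\ref{lem:generic} occur in~\cite[Section 3]{PR}, for generic points, and in the proof of~\cite[Theorem 5.9]{AGT}. Apart from finitely many points, the fibres of $\pi$ are the classes of the equivalence relation $\sim_\tau$ of~\cite[Section 6]{AGT}.

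What we add to these ideas is the frontier argument for Theorem~\ref{thm:A}.I, the colouring by $\Lim(x)$, and above all the description~\eqref{eq:pi} of the topology through the single map $\pi$. Since~\eqref{eq:pi} refers only to the germ $\pi(p)$, one never has to separate the branches of $\pi$ or keep track of their orientations.

Attaching arcs to a finite set is the natural approach to affineness, and it is carried out piece by piece in~\cite{FK}. The formula in Section~\ref{sec:C} is a variant of the classical book embedding of a graph in three-space. It uses multiplication, which Theorem~\ref{thm:C} allows. The results of~\cite{PR} and~\cite{FK} are stated under weaker assumptions on $\RR$, and we do not reprove them.

\end{document}
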